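\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\bD{\mathbb{D}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\bS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\tr{\mathrm{tr}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}

\title{Martingale Representation Theorem for $G$-L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soner, Touzi and Zhang showed that a martingale for Peng's $G$-expectation is a stochastic integral minus a continuous non-decreasing process. We extend their theorem to the sublinear expectation generated by an arbitrary compact convex set of L\'evy triplets. The integrands never depend on the model. The non-decreasing process is independent of the model, for all terminal values, if and only if the L\'evy laws of the triplets are mutually singular. For an isotropic stable process whose index is only known to lie in $[\underline\alpha,\overline\alpha]$, this happens exactly when $\overline\alpha\le 2\underline\alpha$.
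\end{abstract}

\section{Introduction}

The $G$-expectation of Peng \cite{Peng} is the supremum of the expectations over a family $\cP$ of martingale laws with uncertain volatility. Its martingales were described by Soner, Touzi \& Zhang \cite[Theorem 5.1]{STZ}. For $\xi$ in a class $\cL^2_\cP$ of square integrable random variables, they proved that
\begin{equation}\label{e.stz}
\E^G_t[\xi]=\E^G[\xi]+\int_0^t H_s\,dB_s-K_t ,
\end{equation}
where $H$ is a limit of step processes, $K$ is continuous and non-decreasing, and $-K$ is a $G$-martingale. Although $\cP$ is not dominated, one integrand $H$ and one process $K$ serve all the models. Song \cite{Song} obtained \eqref{e.stz} on $\cL^p_G$, $p>1$, for non-degenerate $G$. The finer structure of $K$ is studied by Peng, Song \& Zhang \cite{PSZ}, and measurable terminal values by Neufeld \& Nutz \cite{NN13}.

The $G$-Brownian motion is one member of the class of $G$-L\'evy processes, introduced by Hu \& Peng \cite{HP} and constructed in general by Neufeld \& Nutz \cite{NN17}. Such a process is specified by a set $\Theta$ of L\'evy triplets $\theta=(b,c,\nu)$. The nonlinear heat equation becomes
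\[
-\partial_t u(t,x)-G\big(u(t,x+\cdot)\big)=0,\qquad G(f):=\sup_{\theta\in\Theta}\theta(f),
\]
where, for a truncation function $h$,
\begin{equation}\label{e.gen}
\theta(f):=b\cdot\nabla f(0)+\frac12\tr[cD^2f(0)]
+\int\big[f(z)-f(0)-h(z)\cdot\nabla f(0)\big]\nu(dz).
\end{equation}

Less is known about \eqref{e.stz} in this setting. Paczka \cite{Pac} proved a version for a class of processes with finite activity and no drift, in which the jump integral is compensated in a nonlinear way. The optional decomposition of Nutz \cite{Nutz} requires $\cP$ to contain all equivalent martingale laws, which bounds on the jump intensity generally rule out. In second order backward equations with jumps \cite{KPZ,PRS}, the non-decreasing process is indexed by the model. The difficulty is that the drift and the jump compensator, unlike the quadratic variation, are in general not functions of the path.

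In this paper we determine how far \eqref{e.stz} extends. The set $\Theta$ is any compact convex set of triplets. Thus the diffusion may degenerate, the jumps may have infinite variation, and the L\'evy measures need not be dominated. Theorem \ref{t.main} shows that one always has
\[
\E^G_t[\xi]=\E^G[\xi]+\int_0^tH_s\cdot dX^{c,\P}_s
+\int_0^t\!\!\int U_s(z)\big[\mu(ds,dz)-\nu^\P_s(dz)ds\big]-K^\P_t ,
\]
with continuous $K^\P$ and with the estimates of \cite{STZ}. The pair $(H,U)$ is a limit of step processes and does not depend on $\P$. Our principal result is Theorem \ref{t.iff}. It states that the full conclusion of \cite{STZ}, with a single integral and a single non-increasing $G$-martingale $-K$, holds \emph{if and only if distinct triplets in $\Theta$ generate mutually singular L\'evy laws}. Otherwise it fails on a dense open set of terminal values. The criterion is met by $G$-Brownian motion and by stable processes with uncertain scale and skewness. It gives a sharp threshold when the index of stability is uncertain. Finally, Theorem \ref{t.fa} shows that a compensator of Paczka's type absorbs any further uncertainty about jumps of bounded intensity, provided that the rest of the triplet can still be identified. Sets $\Theta$ which depend on the state are not considered.

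As in \cite{STZ}, we treat smooth functionals first and then use a closure argument. No regularity theory is available here, so we work with smooth supersolutions obtained by mollification, a device of Krylov \cite{Kry}. The main new step is Lemma \ref{l.minimax}. It converts the singularity of pairs of L\'evy laws into estimators of the characteristics which are accurate under all of $\cP$ at once. The use of convexity and a minimax theorem to produce affine estimators is borrowed from statistics; see Donoho \cite{Don} and Juditsky \& Nemirovski \cite{JN}.

Section \ref{s.G} recalls $G$-L\'evy processes and Section \ref{s.norms} introduces the spaces. The results are stated and proved in Section \ref{s.mrt}. The Appendix contains the smooth approximation and the examples.

\subsection{Notation and spaces}

\begin{itemize}\itemsep0pt
\item $C_b^\infty$ is the set of smooth functions which are bounded together with all their derivatives.
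\item $\cD:=\{f\in C^\infty_b(\R^d):f(0)=0\}$, with the norm $\|\cdot\|_{C^2}$ of $C^2_b(\R^d)$.
\item $h\in C_c^\infty(\R^d;\R^d)$ is odd, and $h(z)=z$ near the origin.
\item $\P_\theta$ is the law of the L\'evy process with triplet $\theta$. We write $\theta\sim\theta'$ if $\P_\theta$ and $\P_{\theta'}$ are equivalent on $\cF_1$.
\item $\cP$, $\theta^\P$, the integral $I^\P$ and the functional $Q^\P$ are defined in subsection \ref{ss.models}.
\item $\cL_{ip}$ consists of the variables $\varphi(X_{t_1},\dots,X_{t_n})$ with $\varphi$ bounded and Lipschitz, and $0=t_0<t_1<\dots<t_n=1$.
\item $\cL^p_G$, $\cL^p_\cP$, $\cH^p_\cP$ and $\cH^0_\cP$ are defined in Section \ref{s.norms}.
\item $Y^*:=\sup_{t\le1}|Y_t|$, and $\|\cdot\|_p$ is the norm of $L^p(\P)$.
\end{itemize}

\section{$G$-L\'evy processes of Hu \& Peng and Neufeld \& Nutz}\label{s.G}

\subsection{L\'evy triplets}

A triplet $\theta=(b,c,\nu)$ is determined by the functional \eqref{e.gen} on $\cD$. Notice that
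\begin{equation}\label{e.square}
\theta(f^2)=\nabla f(0)\cdot c\nabla f(0)+\int f^2d\nu,\qquad f\in\cD .
\end{equation}
Triplets carry the topology of weak convergence of the corresponding infinitely divisible laws. The maps $\theta\mapsto\theta(f)$, $f\in\cD$, are then continuous \cite[Theorem VII.2.9]{JS}. Our only standing assumption is that
\[
\Theta\ \text{ is non-empty, convex and compact.}
\]
Compactness implies
\begin{equation}\label{e.bounded}
\sup_{\Theta}\Big(|b|+|c|+\int1\wedge|z|^2\,\nu(dz)\Big)<\infty,
\qquad \lim_{R\to\infty}\sup_\Theta\nu(|z|>R)=0 .
\end{equation}
Conversely, the closed convex hull of a set satisfying \eqref{e.bounded} is compact and defines the same $G$. From \eqref{e.bounded} we get
\begin{equation}\label{e.C2}
|\theta(f)|+\theta(f^2)^{1/2}\le C\|f\|_{C^2},\qquad \theta\in\Theta,\ f\in\cD .
\end{equation}
We shall use the classical criterion \cite[Theorem 33.1]{Sato}: $\theta\sim\theta'$ if and only if $\nu$ and $\nu'$ are equivalent and
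\begin{equation}\label{e.sato}
c=c',\qquad \int\Big(\sqrt{\tfrac{d\nu'}{d\nu}}-1\Big)^2d\nu<\infty,
\qquad b'-b-\int h\,d(\nu'-\nu)\in c\,\R^d .
\end{equation}

\subsection{Models and stochastic integrals}\label{ss.models}

Let $\Omega$ be the space of c\`adl\`ag paths from $[0,\infty)$ to $\R^d$ which start at $0$. Let $X$ be the canonical process, $\mu$ its jump measure and $\F=(\cF_t)$ its raw filtration. Under a given measure, stochastic calculus refers to the usual augmentation of $\F$.

We denote by $\cP$ the set of laws $\P$ under which $X$ is a semimartingale with absolutely continuous characteristics, whose derivatives $\theta^\P_t=(b^\P_t,c^\P_t,\nu^\P_t)$ lie in $\Theta$. In particular $\P_\theta\in\cP$ for $\theta\in\Theta$. A property holds \emph{quasi surely} (q.s.) if it holds almost surely under each $\P\in\cP$. The quadratic variation can be defined pathwise, so there is one $\F$-predictable process $\hat c$ which is a version of every $c^\P$; see \cite{Kar,NN14}.

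An \emph{integrand} is a pair $V=(H,U)$ of an $\F$-predictable $\R^d$-valued process and an $\F$-predictable real function $U_t(z)$. Set
\[
Q^\P_t(V):=\int_0^t\Big(H_s\cdot\hat c_sH_s+\int U_s^2\wedge|U_s|\,d\nu^\P_s\Big)ds .
\]
Then $Q^\P(V+V')\le4Q^\P(V)+4Q^\P(V')$. We identify $V$ and $V'$ if $Q^\P_1(V-V')=0$, $\P$-a.s., for all $\P\in\cP$. Let $X^{c,\P}$ be the continuous martingale part of $X$. If $Q_1^\P(V)<\infty$ a.s., then
\[
I^\P_t(V):=\int_0^tH_s\cdot dX_s^{c,\P}+\int_0^t\!\!\int U_s(z)\big[\mu(ds,dz)-\nu_s^\P(dz)ds\big]
\]
is a local martingale $M$, and $Q^\P(V)$ is the compensator of $\langle M^c\rangle+\sum|\Delta M|^2\wedge|\Delta M|$. Splitting $U$ at $|U|=1$ and using Lenglart's inequality, one sees that $I^\P(V^n)^*\to0$ in probability whenever $Q_1^\P(V^n)\to0$ in probability.

A predictable process $U$ with values in $\cD$ is identified with the integrand $(\nabla U(0),U)$. By \eqref{e.square}, its integral has the bracket $\langle I^\P(U)\rangle=\int\theta^\P_s(U_s^2)ds$. For $w\in C_b^\infty$, It\^o's formula reads
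\begin{equation}\label{e.ito}
\begin{gathered}
dw(t,X_t)=dI_t^\P(U)+\big[\partial_tw(t,X_t)+\theta_t^\P(U_t)\big]dt,\\
\text{where}\quad U_t:=w(t,X_{t-}+\cdot)-w(t,X_{t-}).
\end{gathered}
\end{equation}
After time $s$, the function $w$ may also depend on an $\cF_s$-measurable parameter. Let $f(z)=|z|^2/(1+|z|^2)$. Applying \eqref{e.ito} to $f(X_t-X_s)$ and to $f(X_t/R)$, and using \eqref{e.bounded}, we obtain
\begin{equation}\label{e.tight}
\sup_{\P\in\cP}\E^\P\big[1\wedge|X_t-X_s|^2\big]\le C|t-s|,\qquad
\lim_{R\to\infty}\sup_{\P\in\cP}\P(|X_t|>R)=0 .
\end{equation}

\subsection{$G$-expectation}

Let $\omega\otimes_t\omega'$ be the path which follows $\omega$ up to time $t$ and then has the increments of $\omega'$. For bounded Borel $\xi$, set
\[
\E^G_t[\xi](\omega):=\sup_{\P\in\cP}\E^\P[\xi(\omega\otimes_tX)],\qquad \E^G:=\E^G_0 .
\]
Let $\cP(s,\P)$ be the set of $\P'\in\cP$ which agree with $\P$ on $\cF_s$. Neufeld \& Nutz \cite{NN17}, building on \cite[Theorem 2.3]{NvH}, proved the dynamic programming principle: for $s\le t$ and $\P\in\cP$,
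\begin{equation}\label{e.dpp}
\E^G_s[\xi]=\esup_{\P'\in\cP(s,\P)}\E^{\P'}\big[\E^G_t[\xi]\,\big|\,\cF_s\big],\qquad\P\text{-a.s.}
\end{equation}
Let $\xi=\varphi(X_{t_1},\dots,X_{t_n})\in\cL_{ip}$, and write $\bar X^i:=(X_{t_1},\dots,X_{t_{i-1}})$. Then $\E_t^G[\xi]=v_i(t,\bar X^i,X_t)$ on $[t_{i-1},t_i]$, where
\begin{equation}\label{e.v}
v_i(t,\bar x,x):=\E^G\big[\varphi(\bar x,x+X_{t_i-t},\dots,x+X_{t_n-t})\big],\qquad -\infty<t\le t_i .
\end{equation}
These functions are bounded, Lipschitz in $(\bar x,x)$ and, by \eqref{e.tight}, uniformly $\frac12$-H\"older in $t$. So $\E^G_\cdot[\xi]$ is c\`adl\`ag. By \eqref{e.dpp}, it is a supermartingale under each $\P\in\cP$.

\section{Spaces and Norms}\label{s.norms}

From now on processes are indexed by $[0,1]$, and $1\le p<\infty$. Let $\cL^p_G$ be the closure of $\cL_{ip}$ under $\|\xi\|_{\cL^p_G}:=\sup_{\P\in\cP}\|\xi\|_p$. For a c\`adl\`ag adapted process $Y$, set
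\[
\|Y\|_{\bS^p_\cP}:=\sup_{\P\in\cP}\|Y^*\|_p,\qquad
\|Y\|_{\bD}:=\sup_{\P\in\cP}\sup_\tau\E^\P|Y_\tau| ,
\]
where $\tau\le1$ is a stopping time. We use the same norms for a family $(Y^\P)_{\P\in\cP}$, each member being measured under its own law. By right continuity,
\begin{equation}\label{e.weak}
\P(Y^*>\eta)\le\|Y\|_\bD/\eta,\qquad\eta>0 .
\end{equation}

\begin{lem}\label{l.ext}
The map $\xi\mapsto\E^G_\cdot[\xi]$ extends from $\cL_{ip}$ to $\cL^1_G$, continuously for $\|\cdot\|_\bD$. The extension is $\F$-adapted and q.s.\ c\`adl\`ag. It is a supermartingale of class {\rm(D)} under each $\P\in\cP$. It satisfies \eqref{e.dpp} and
\begin{equation}\label{e.contr}
\big|\E^G_t[\xi]-\E^G_t[\xi']\big|\le\E^G_t[|\xi-\xi'|],\qquad
\big\|\E^G_\cdot[|\xi|]\big\|_\bD\le\|\xi\|_{\cL^1_G}.
\end{equation}
\end{lem}

\begin{proof}
On $\cL_{ip}$, \eqref{e.contr} follows from sublinearity and optional stopping. Let $\xi^n\in\cL_{ip}$ and $\|\xi^n-\xi\|_{\cL^1_G}\le4^{-n}$. By \eqref{e.weak} and the Borel--Cantelli lemma, the bounded supermartingales $\E^G_\cdot[\xi^n]$ converge uniformly q.s. They also converge in $\|\cdot\|_\bD$, so the limit is a supermartingale of class (D), and \eqref{e.contr} persists. If $\xi$ is replaced by $\xi^n$, each side of \eqref{e.dpp} changes by at most $\sum_{m\ge n}\E^G_s[|\xi^{m+1}-\xi^m|]$. This tends to zero in $L^1(\P)$.
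\end{proof}

An adapted process $N$ with $N_t\in\cL^1_G$ is a \emph{$G$-martingale} if $\E^G_s[N_t]=N_s$ for $s\le t$. It is \emph{symmetric} if $-N$ is also a $G$-martingale. As in \cite{STZ}, $\cL^p_\cP\subset\cL^1_G$ is the closure of $\cL_{ip}$ under
\[
\|\xi\|_{\bL^p_\cP}:=\big\|\E^G_\cdot[|\xi|]\big\|_{\bS^p_\cP}.
\]
Since $(\E^G_t[|\xi|])^q\le\E^G_t[|\xi|^q]$, inequalities \eqref{e.weak} and \eqref{e.contr} give $\cL^q_G\subset\cL^p_\cP$ for $q>p$.

\begin{defn}
An \emph{elementary} integrand is a finite sum of terms $\zeta\1_{(s,t]}f$, where $f\in\cD$ and $\zeta\in\cL_{ip}$ is $\cF_s$-measurable. Among the integrands with $Q_1^\P(V)<\infty$, $\P$-a.s., for all $\P\in\cP$,
\begin{itemize}\itemsep0pt
\item $\cH^p_\cP$ is the closure of the elementary ones under $\|V\|_{\bH^p_\cP}:=\sup_{\P\in\cP}\|[I^\P(V)]_1^{1/2}\|_p$;
\item $\cH^0_\cP$ is their closure for the convergence $\sup_{\P\in\cP}\E^\P[1\wedge Q^\P_1(V^n-V)]\to0$.
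\end{itemize}
\end{defn}

\begin{defn}
A family $(Z^\P)_{\P\in\cP}$ of continuous adapted processes starting at zero is \emph{regular} if, for all $t$ and $\e>0$, there is an $\cF_t$-measurable $\zeta\in\cL_{ip}$ with $\sup_{\P\in\cP}\E^\P|Z_t^\P-\zeta|\le\e$.
\end{defn}

Regular families form a linear space which is closed under $\|\cdot\|_{\bS^1_\cP}$. Every regular family \emph{aggregates}: there is one $\F$-adapted process $Z$ with $Z=Z^\P$, $\P$-a.s., for all $\P\in\cP$. Indeed, for rational $t$ take the upper limit of approximations with summable errors, and for other $t$ take the upper limit along rationals from the left. Clearly $Z_t\in\cL^1_G$ for every $t$.

A process with values in $\R$ or in $\cD$ is called \emph{cylindrical} if, on each interval $(t_{i-1},t_i]$ of some partition, it is a bounded Lipschitz function of $(t,\bar X^i,X_{t-})$.

\begin{lem}\label{l.cyl}
If $a$ is real and cylindrical, then $\int_0^\cdot a_sds$ is regular. If $U$ is $\cD$-valued and cylindrical, there are elementary $U^k$, uniformly bounded in $\cD$, with
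\begin{equation}\label{e.cyl}
\lim_{k\to\infty}\sup_{\P\in\cP}\E^\P\int_0^1\|U^k_t-U_t\|^2_{C^2}\,dt=0 .
\end{equation}
In particular $U\in\cH^0_\cP\cap\cH^p_\cP$ for every $p$.
\end{lem}

\begin{proof}
Refine the partition and freeze $(t,X_{t-})$ at $(s,X_s)$, where $s$ is the preceding grid point. By \eqref{e.tight} the mean square error tends to zero with the mesh, uniformly in $\P$. This proves the first claim.

The frozen value of $U$ has the form $u(\bar X^i,X_s)$ with $u$ bounded and Lipschitz. Replace $u$ by a finite sum $\sum_j\chi_j\,u(y_j)$. Here the $\chi_j\ge0$ are Lipschitz and supported in small balls around $y_j$, and $\sum_j\chi_j\le1$ with equality on a large ball. The second part of \eqref{e.tight} yields \eqref{e.cyl}.

By \eqref{e.C2}, the means of $Q^\P_1(U^k-U)$ and $[I^\P(U^k-U)]_1$ tend to zero uniformly in $\P$. The brackets have uniformly bounded jumps and compensators, hence uniformly bounded moments of every order. So $U^k\to U$ in each norm $\|\cdot\|_{\bH^p_\cP}$.
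\end{proof}

\section{The martingale representation theorem}\label{s.mrt}

Suppose for a moment that $\E^G_t[\xi]=u(t,X_t)$, where $u$ is a smooth solution of the equation in the Introduction. Then \eqref{e.ito} gives a representation with
\[
U_t=u(t,X_{t-}+\cdot)-u(t,X_{t-}),\qquad K_t^\P=\int_0^t\big[G(U_s)-\theta^\P_s(U_s)\big]ds .
\]
The integrand does not involve $\P$, while $K^\P$ involves it through $\theta^\P$. We therefore have to remove the smoothness assumption, and to decide when $\theta^\P$ can be read from the path.

\subsection{Main results}

\begin{thm}\label{t.main}
Let $\xi\in\cL^1_G$ and $Y_t:=\E^G_t[\xi]$. There are a unique $V=(H,U)\in\cH^0_\cP$ and unique continuous non-decreasing adapted processes $K^\P$, starting at zero, such that
\begin{equation}\label{e.main}
Y_t=\E^G[\xi]+I^\P_t(V)-K^\P_t,\qquad 0\le t\le1,\quad\P\text{-a.s., for all }\P\in\cP .
\end{equation}
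The integral is a $\P$-martingale, and for $s\le t$,
\begin{equation}\label{e.min}
\einf_{\P'\in\cP(s,\P)}\E^{\P'}\big[K^{\P'}_t-K^{\P'}_s\,\big|\,\cF_s\big]=0,\qquad\P\text{-a.s.}
\end{equation}
If $\xi\in\cL^p_\cP$, then $V\in\cH^p_\cP$. Moreover, for $\xi,\xi'\in\cL^p_\cP$ and a constant depending only on $p$,
\begin{align}
\|Y\|_{\bS^p_\cP}+\|V\|_{\bH^p_\cP}+\|K\|_{\bS^p_\cP}&\le C_p\|\xi\|_{\bL^p_\cP},\label{e.est}\\
\|V-V'\|_{\bH^p_\cP}+\|K-K'\|_{\bS^p_\cP}&\le C_p\|\xi-\xi'\|_{\bL^p_\cP}^{1/2}\big(\|\xi\|_{\bL^p_\cP}+\|\xi'\|_{\bL^p_\cP}\big)^{1/2}.\label{e.diff}
\end{align}
\end{thm}

\begin{thm}\label{t.iff}
The following are equivalent.
\begin{itemize}\itemsep0pt
\item[\rm(i)] If $\theta,\theta'\in\Theta$ and $\theta\sim\theta'$, then $\theta=\theta'$.
\item[\rm(ii)] The laws $\P_\theta$, $\theta\in\Theta$, are mutually singular on $\cF_1$.
\item[\rm(iii)] For each $f\in\cD$, the family $\int_0^\cdot\theta_s^\P(f)ds$ is regular.
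\item[\rm(iv)] For each $\xi\in\cL^1_G$, the families $I^\P(V)$ and $K^\P$ in \eqref{e.main} aggregate into processes $I(V)$ and $K$, such that $I(V)$ is a symmetric $G$-martingale, $-K$ is a $G$-martingale and
\[
\E^G_t[\xi]=\E^G[\xi]+I_t(V)-K_t,\qquad0\le t\le1,\quad\text{q.s.}
\]
\end{itemize}
If they hold and $\xi\in\cL^p_\cP$, then $K_t\in\cL^p_G$. If they fail, there is a dense open set of $\xi\in\cL^1_G$ for which the family $K^\P$ does not aggregate at all.
\end{thm}

Condition (i) involves only the triplets and can be checked by \eqref{e.sato}. This is done for several examples in subsection \ref{ss.examples}, the first of which is the theorem of \cite{STZ}.

Uncertainty about the intensity of a Poisson process violates (i). The next result shows that a single $K$ survives such uncertainty if the corresponding jumps are compensated in the worst case, as in \cite{Pac}. We identify a finite measure $m$ on $\R^d\setminus\{0\}$ with the compound Poisson triplet $(\int h\,dm,0,m)$, and write $m(U):=\int U\,dm$.

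\begin{thm}\label{t.fa}
Let $\Theta=\Theta_0+\Theta_1$, where both sets are compact and convex, and $\Theta_1$ consists of measures of mass at most $\lambda<\infty$. Assume that
\begin{equation}\label{e.ident}
\vartheta+m\sim\vartheta'+m'\ \text{ with }\ \vartheta,\vartheta'\in\Theta_0,\ m,m'\in\Theta_1
\quad\Longrightarrow\quad\vartheta=\vartheta' .
\end{equation}
Write $\theta^\P=\vartheta^\P+m^\P$ accordingly, and set $G_1(U):=\sup_{m\in\Theta_1}m(U)$. Then for $\xi\in\cL^1_G$, the integrand in \eqref{e.main} has a version with $\int_0^1G_1(|U_t|)dt<\infty$ q.s., and
\[
\E^G_t[\xi]=\E^G[\xi]+N_t-\int_0^tG_1(U_s)ds-\tilde K_t,\qquad0\le t\le1,\quad\text{q.s.}
\]
Here $N$ aggregates $I^\P(V)+\int_0^\cdot m_s^\P(U_s)ds$, the process $\tilde K$ is continuous and non-decreasing, and $-\tilde K$ is a $G$-martingale.
\end{thm}

Condition \eqref{e.ident} always holds when $\Theta_0$ consists of triplets $(0,c,0)$. In that case $N_t=\int_0^tH_s\cdot dX^c_s+\int_0^t\!\int U_s(z)\,\mu(ds,dz)$.

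\subsection{Aggregation of the characteristics}

A function $\ell$ on $\Theta$ is called \emph{invariant} if $\ell(\theta)=\ell(\theta')$ whenever $\theta\sim\theta'$.

\begin{lem}\label{l.minimax}
Let $\ell:\Theta\to\R$ be continuous, affine and invariant. For every $\e>0$ there are $g\in\cD$ and $\kappa\in\R$ such that
\[
|\ell(\theta)-\kappa-\theta(g)|\le\e\quad\text{and}\quad\theta(g^2)\le\e\qquad\text{for all }\theta\in\Theta .
\]
\end{lem}

\begin{proof}
For $g\in\cD$ and $(\theta_1,\theta_2,\theta_3)\in\Theta^3$, set
\[
\Phi:=\ell(\theta_1)-\ell(\theta_2)-\theta_1(g)+\theta_2(g)+\theta_3(g^2).
\]
By \eqref{e.square}, $\Phi$ is convex in $g$. It is affine and continuous on the compact convex set $\Theta^3$. The minimax theorem \cite{Fan} gives
\begin{equation}\label{e.fan}
\inf_{g\in\cD}\max_{\Theta^3}\Phi=\sup_{\Theta^3}\inf_{g\in\cD}\Phi .
\end{equation}
The maximum on the left is the oscillation of $\theta\mapsto\ell(\theta)-\theta(g)$ plus $\max_\Theta\theta(g^2)$. So it suffices to show that the right side of \eqref{e.fan} is not positive.

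Fix a triple with $\inf_g\Phi>-\infty$. Replacing $g$ by its real multiples, we find
\[
|\theta_1(g)-\theta_2(g)|^2\le C\,\theta_3(g^2),\qquad g\in\cD .
\]
Consider the following two elements of $\Theta$:
\[
\theta=(b,c,\nu):=\tfrac14(2\theta_1+\theta_2+\theta_3),\qquad
\theta'=(b',c',\nu'):=\tfrac14(\theta_1+2\theta_2+\theta_3).
\]
Then $\nu/2\le\nu'\le2\nu$ and $|\theta'(g)-\theta(g)|^2\le C\theta(g^2)$. By \eqref{e.square} and the Riesz theorem in $\R^d\times L^2(\nu)$, there are $\gamma\in\R^d$ and $\rho\in L^2(\nu)$ with
\begin{equation}\label{e.riesz}
\theta'(g)-\theta(g)=c^{1/2}\gamma\cdot\nabla g(0)+\int g\rho\,d\nu,\qquad g\in\cD .
\end{equation}
Functions $g$ which vanish near the origin show that $\nu'=(1+\rho)\nu$. Since $g$ and $h$ belong to $L^2(\nu)$, identity \eqref{e.riesz} now reduces to
\[
\Big(b'-b-\int h\rho\,d\nu-c^{1/2}\gamma\Big)\cdot\nabla g(0)+\frac12\tr\big[(c'-c)D^2g(0)\big]=0,\qquad g\in\cD .
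\]
Both coefficients must vanish. Moreover $(\sqrt{1+\rho}-1)^2\le\rho^2$. Thus \eqref{e.sato} holds and $\theta\sim\theta'$. By invariance, $\ell(\theta_1)-\ell(\theta_2)=4[\ell(\theta)-\ell(\theta')]=0$. Taking $g=0$, we conclude that $\inf_g\Phi\le0$.
\end{proof}

The function $g$ is the same for all $\theta$. It can therefore be used when the triplet varies with time and with the path.

\begin{prop}\label{p.agg}
If $\ell:\Theta\to\R$ is continuous, affine and invariant, then the family $\int_0^\cdot\ell(\theta^\P_s)ds$ is regular.
\end{prop}

\begin{proof}
Fix $t$ and $\e$, and take $g$ and $\kappa$ from Lemma \ref{l.minimax}. With $s_k:=kt/n$, set
\[
\zeta:=\kappa t+\sum_{k<n}g(X_{s_{k+1}}-X_{s_k})\in\cL_{ip}.
\]
For $s\in(s_k,s_{k+1}]$, let $U_s:=g(X_{s-}-X_{s_k}+\cdot)-g(X_{s-}-X_{s_k})$. By \eqref{e.ito},
\[
\zeta=\kappa t+I_t^\P(U)+\int_0^t\theta^\P_s(U_s)ds .
\]
By \eqref{e.tight}, $\E^\P\|U_s-g\|_{C^2}^2\le C_g/n$. In view of \eqref{e.C2}, replacing $U$ by $g$ changes the right side by at most $C_gn^{-1/2}$ in $L^2(\P)$. Also $\E^\P|I^\P_t(g)|^2=\E^\P\int_0^t\theta^\P_s(g^2)ds\le\e$. Hence
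\[
\sup_{\P\in\cP}\E^\P\Big|\zeta-\int_0^t\ell(\theta_s^\P)ds\Big|\le\e+\sqrt\e+C_gn^{-1/2}.
\]
Choose first $\e$ small and then $n$ large.
\end{proof}

\subsection{Estimates}

In this subsection $\P\in\cP$ is fixed and is dropped from the notation. We consider two supermartingales of class (D),
\[
Y=Y_0+M-K,\qquad Y'=Y_0'+M'-K' ,
\]
where $M=I(V)$, $M'=I(V')$, and $K,K'$ are continuous, non-decreasing and start at zero. Differences are denoted by $\delta Y$, $\delta M$, $\delta V$ and $\delta K$. By the Doob--Meyer theorem, $M$ and $M'$ are martingales.

We recall the Garsia--Neveu lemma \cite[VI.99]{DM}. If $\E[K_1-K_\tau|\cF_\tau]\le\E[Z|\cF_\tau]$ for all stopping times $\tau\le1$, then $\|K_1\|_p\le p\|Z\|_p$. The first proposition is of a known type; compare \cite{BP,STZ}.

\begin{prop}\label{p.Lp}
For $1\le p<\infty$,
\begin{align*}
\|[M]_1^{1/2}\|_p+\|K_1\|_p&\le C_p\|Y^*\|_p,\\
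\|[\delta M]_1^{1/2}\|_p+\|(\delta K)^*\|_p&\le C_p\|(\delta Y)^*\|_p^{1/2}\big(\|Y^*\|_p+\|(Y')^*\|_p\big)^{1/2}.
\end{align*}
\end{prop}

\begin{proof}
The Garsia--Neveu lemma applies with $Z=2Y^*$. Since $M^*\le2Y^*+K_1$, the Burkholder--Davis--Gundy inequality gives the first estimate.

Let $S_t:=\sup_{s\le t}|\delta Y_s|$ and $N:=\int(\delta Y_-/S_-)\,d\delta M$, with $0/0=0$. Integration by parts gives
\[
\Big|\int_0^1\delta Y_{-}\,d\delta M\Big|=\Big|S_1N_1-\int_0^1N\,dS\Big|\le2S_1N^* .
\]
As $\delta K$ is continuous, It\^o's formula for $(\delta Y)^2$ yields
\[
[\delta M]_1\le S_1\big(S_1+2K_1+2K'_1+4N^*\big).
\]
We have $[N]\le[\delta M]$. So by the first estimate, the second factor has $L^p$ norm at most $C_p(\|Y^*\|_p+\|(Y')^*\|_p)$. The Cauchy--Schwarz inequality gives the bound for $[\delta M]$. The bound for $\delta K=\delta Y_0-\delta Y+\delta M$ follows.
\end{proof}

\begin{prop}\label{p.L1}
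Let $R\ge1\ge\eta>0$. Suppose that $\|Y\|_\bD\le R$, $\|Y'\|_\bD\le R$ and $\|\delta Y\|_\bD\le\eta^2$. Then there is a stopping time $\tau\le1$ with
\begin{equation}\label{e.L1}
\P(\tau<1)\le\eta,\qquad\E\,Q_\tau(\delta V)\le15R\eta,\qquad\E\sup_{t\le\tau}|\delta M_t|\le C\sqrt{R\eta},
\end{equation}
where $C$ is universal. Moreover, for every bounded c\`adl\`ag adapted $Z$ and every $k>0$,
\begin{equation}\label{e.ui}
\E(K_1-k)^+\le2\|Y-Z\|_\bD+4R\|Z\|_\infty/k .
\end{equation}
\end{prop}

\begin{proof}
Notice that $\E K_1\le2R$ and $\E K_1'\le2R$. Let $\tau:=\inf\{t:|\delta Y_t|>\eta\}\wedge1$. The first bound is \eqref{e.weak}. Let $J$ be the jump of $\delta M$ at $\tau$, which is also the jump of $\delta Y$. Since $|\delta Y_-|\le\eta$ on $(0,\tau]$, we have $\E|J|\le2\eta$. It\^o's formula on $(0,\tau)$ gives
\[
[\delta M]_{\tau-}\le\eta^2+2\eta\big(K_1+K_1'+|J|\big)-2\int_{(0,\tau]}\delta Y_-\,d\delta M .
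\]
The variable $\sup_{t\le\tau}|\delta M_t|$ is integrable, so the last integral has mean zero. Thus $\E[\delta M]_{\tau-}\le13R\eta$. Now
\[
\E\,Q_\tau(\delta V)\le\E[\delta M]_{\tau-}+\E|J|,\qquad[\delta M]_\tau^{1/2}\le[\delta M]_{\tau-}^{1/2}+|J| .
\]
Together with Davis' inequality, this proves \eqref{e.L1}.

Next let $\sigma:=\inf\{t:K_t>k\}\wedge1$. Then $\P(\sigma<1)\le2R/k$. By continuity $(K_1-k)^+=K_1-K_\sigma$, and this has the same mean as $Y_\sigma-Y_1$. Comparing with $Z_\sigma-Z_1$ gives \eqref{e.ui}.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.proof}

If two representations are given, then $I^\P(V-V')$ is a continuous local martingale of finite variation. It therefore vanishes, and so does $Q^\P(V-V')$. This proves uniqueness.

For existence, choose $\xi^n\in\cL_{ip}$ converging to $\xi$ in $\cL^1_G$. If $\xi\in\cL^p_\cP$, choose them to converge in that space. We apply Proposition \ref{p.approx} of the Appendix to $\xi^n$, with $\e=2^{-n}$. It provides bounded processes $Y^n$, and cylindrical $a^n$ and $U^n$ with $a^n\ge G(U^n)$, such that
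\begin{equation}\label{e.Kn}
Y^n=\E^G[\xi^n]+I^\P(U^n)-K^{n,\P},\qquad K^{n,\P}_t:=\int_0^t\big[a^n_s-\theta_s^\P(U^n_s)\big]ds .
\end{equation}
The processes $K^{n,\P}$ are non-decreasing, and $\|Y^n-Y\|_\bD\to0$ by \eqref{e.contr}. Write $V^n=(H^n,U^n)$ with $H^n:=\nabla U^n(0)$. Set $\eta_n:=16^{-n}$ and $R:=1+\sup_n\|Y^n\|_\bD$. After passing to a subsequence, $\|Y^m-Y^n\|_\bD\le\eta_n^2$ for $m\ge n$.

\medskip\noindent\emph{The integrand.}
By \eqref{e.L1} and the Borel--Cantelli lemma,
\[
\sum_n8^nQ^\P_1(V^{n+1}-V^n)<\infty,\qquad\P\text{-a.s., for all }\P\in\cP .
\]
Hence $U^n$ converges $\nu_t^\P(dz)\,dt\,d\P$-a.e. Likewise $\Pi H^n$ converges $dt\,d\P$-a.e., where $\Pi_t$ is the orthogonal projection onto the range of $\hat c_t$. Define $U:=\lim U^n$ and $H:=\lim\Pi H^n$ where the respective limit exists and is finite, and as zero elsewhere. The integrand $V:=(H,U)$ does not depend on $\P$. By Fatou's lemma and \eqref{e.L1},
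\[
\sup_{\P\in\cP}\E^\P\big[1\wedge Q^\P_1(V-V^n)\big]\le16R\eta_n .
\]
In view of Lemma \ref{l.cyl}, $V\in\cH^0_\cP$. Also $I^\P(V^n)\to I^\P(V)$ uniformly in time, in probability, for each $\P$.

\medskip\noindent\emph{The non-decreasing processes.}
By \eqref{e.Kn}, \eqref{e.L1} and \eqref{e.weak}, $(K^{m,\P}-K^{n,\P})^*$ tends to zero in probability as $m,n\to\infty$, uniformly in $\P$. Apply \eqref{e.ui} to $Y^n$ with $Z=Y^{n\wedge j}$, and let first $k$ and then $j$ tend to infinity. This shows that the variables $K_1^{n,\P}$ are uniformly integrable, uniformly in $n$ and $\P$. So there are continuous non-decreasing processes $K^\P$ with
\begin{equation}\label{e.Kconv}
\|K^n-K\|_{\bS^1_\cP}\to0 .
\end{equation}
Passing to the limit in \eqref{e.Kn} gives \eqref{e.main}. Since $Y$ is of class (D), the integral is a martingale. Therefore the conditional expectation in \eqref{e.min} equals $Y_s-\E^{\P'}[Y_t|\cF_s]$, and \eqref{e.min} follows from \eqref{e.dpp}.

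\medskip\noindent\emph{Integrability.}
The estimates \eqref{e.est} and \eqref{e.diff} follow from Proposition \ref{p.Lp} and \eqref{e.contr}. If $\xi\in\cL^p_\cP$, then $\|Y^n-Y\|_{\bS^p_\cP}\to0$. Proposition \ref{p.Lp}, applied to $Y$ and $Y^n$, gives
\begin{equation}\label{e.Lpconv}
\|V^n-V\|_{\bH^p_\cP}+\|K^n-K\|_{\bS^p_\cP}\to0 .
\end{equation}
Hence $V\in\cH^p_\cP$ by Lemma \ref{l.cyl}.\qed

\subsection{Proof of Theorem \ref{t.iff}}

Under (i) every function on $\Theta$ is invariant. So Proposition \ref{p.agg} with $\ell(\theta)=\theta(f)$ gives (iii). Under (iii), for each $f$ there is an $\cF_1$-measurable variable which equals $\theta(f)$, $\P_\theta$-a.s., for every $\theta\in\Theta$. Since $\cD$ separates triplets, (ii) follows. Clearly (ii) implies (i).

\medskip\noindent\emph{{\rm(iii)} implies {\rm(iv)}.}
The set $\cL_{ip}$ is an algebra of bounded functions. So (iii) shows that $\int_0^\cdot\theta^\P_s(U_s)ds$ is regular for elementary $U$. By \eqref{e.cyl} and \eqref{e.C2}, the same holds for cylindrical $U$. With the first part of Lemma \ref{l.cyl}, the families $K^{n,\P}$ in \eqref{e.Kn} are therefore regular. By \eqref{e.Kconv} so is $K^\P$, and we let $K$ be its aggregator. Then $I(V):=Y-Y_0+K$ aggregates the integrals.

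Both $K_t$ and $I_t(V)$ belong to $\cL^1_G$. We apply \eqref{e.dpp} between the times $s$ and $1$ to the terminal values $-K_t$ and $\pm I_t(V)$. By \eqref{e.min}, $-K$ is a $G$-martingale. Since $I(V)$ is a martingale under each $\P$, it is a symmetric $G$-martingale.

The variables $K^n_t$ are bounded elements of $\cL^1_G$, so they belong to $\cL^p_G$. If $\xi\in\cL^p_\cP$, then $K_t\in\cL^p_G$ by \eqref{e.Lpconv}.

\medskip\noindent\emph{Failure of aggregation.}
Suppose that (i) fails. Choose $\theta\sim\theta'$ in $\Theta$ and $f\in\cD$ with $\theta(f)\ne\theta'(f)$. Write $\P:=\P_\theta$ and $\P':=\P_{\theta'}$; these have the same null sets in $\cF_1$. Let $\cO$ be the set of $\xi\in\cL^1_G$ for which the $\F$-adapted versions of $K^\P$ and $K^{\P'}$ differ with positive probability. For such $\xi$ there is no aggregator. By \eqref{e.L1}, \eqref{e.weak} and \eqref{e.contr}, both processes depend continuously on $\xi$, in probability. So $\cO$ is open. We now show that it is dense, which also proves that (iv) implies (i).

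First let $\xi=f(X_r)$ with $0<r<1$. By \eqref{e.ito} and \eqref{e.C2}, both $\E^G_t[\xi]$ and $\E^\P[\xi|\cF_t]$ stay within $Cr$ of $f(X_{t\wedge r})$. Hence $\E^\P[K^\P_1-K^\P_\tau|\cF_\tau]\le2Cr$. The Garsia--Neveu lemma gives $\|K^\P_r\|_2\le4Cr$, and the same holds under $\P'$.

Suppose that $K_r^\P$ and $K^{\P'}_r$ agree a.s.\ with one $\cF_r$-measurable variable $A$. Taking expectations in \eqref{e.main} at time $r$, we get
\begin{equation}\label{e.tv}
\big|\E^{\P'}f(X_r)-\E^\P f(X_r)\big|=\big|\E^\P A-\E^{\P'}A\big|\le8Cr\,\big(\E^\P|D_r-1|\big)^{1/2},
\end{equation}
where $D_r$ is the density of $\P'$ with respect to $\P$ on $\cF_r$. By backward martingale convergence and Blumenthal's zero-one law, $D_r\to1$ in $L^1(\P)$ as $r\downarrow0$. So the right side of \eqref{e.tv} is $o(r)$, while the left side is $r|\theta'(f)-\theta(f)|+o(r)$. We conclude that $K_r^\P$ and $K_r^{\P'}$ differ with positive probability for all small $r$.

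Now let $\xi=\varphi(X_{t_1},\dots,X_{t_n})\in\cL_{ip}$. For $r<t_1$, set
\[
\xi_r:=\varphi(X_{t_1}-X_r,\dots,X_{t_n}-X_r)+f(X_r).
\]
Then $\E^G_r[\xi_r]-f(X_r)$ is constant. By \eqref{e.dpp}, the $G$-martingales of $\xi_r$ and $f(X_r)$ differ by a constant on $[0,r]$. So $\xi_r\in\cO$ for small $r$. By \eqref{e.tight}, $\xi_r\to\xi$ in $\cL^1_G$ as $r\downarrow0$.\qed

\subsection{Proof of Theorem \ref{t.fa}}

By \eqref{e.ident} and compactness, addition is an affine homeomorphism from $\Theta_0\times\Theta_1$ onto $\Theta$. Hence $\vartheta+m\mapsto\vartheta(f)$ is continuous, affine and invariant. By Proposition \ref{p.agg} and \eqref{e.cyl}, the family $\int_0^\cdot\vartheta^\P_s(U_s)ds$ is regular for every cylindrical $U$.

We keep the notation of subsection \ref{ss.proof}. We have $a^n\ge G(U^n)\ge\vartheta^\P(U^n)+G_1(U^n)$, and $G_1(U^n)$ is cylindrical. Therefore
\begin{equation}\label{e.tildeK}
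\tilde K^{n,\P}:=K^{n,\P}-\int_0^\cdot\big[G_1(U^n_s)-m^\P_s(U^n_s)\big]ds
=\int_0^\cdot\big[a^n_s-\vartheta^\P_s(U^n_s)-G_1(U^n_s)\big]ds
\end{equation}
is regular, and $0\le d\tilde K^{n,\P}\le dK^{n,\P}$.

For $\xi\in\cL_{ip}$, let $U^\xi$ be the function defined in \eqref{e.Uxi} below. If we take $\xi^n=\xi$ in subsection \ref{ss.proof}, then $U^n\to U^\xi$ uniformly. The limit in \eqref{e.tildeK} then gives
\begin{equation}\label{e.lower}
\int_0^1G_1(U^\xi_s)ds\le K_1^\P+\int_0^1m_s^\P(|U^\xi_s|)ds .
\end{equation}
Next let $\xi,\xi'\in\cL_{ip}$ and $W:=\E^G_\cdot[|\xi-\xi'|]$. Denote by $\hat V=(\hat H,\hat U)$ and $\hat K^\P$ the representation of $W$, with $\hat U=U^{|\xi-\xi'|}$. By \eqref{e.v} and sublinearity,
\[
|U_t^\xi-U_t^{\xi'}|\le\hat U_t+2W_{t-}.
\]
Since $m^\P\le\nu^\P$ has mass at most $\lambda$, inequality \eqref{e.lower} for $|\xi-\xi'|$ yields
\[
\int_0^1G_1\big(|U_s^\xi-U_s^{\xi'}|\big)ds\le\hat K^\P_1+Q^\P_1(\hat V)+\big(\lambda Q_1^\P(\hat V)\big)^{1/2}+2\lambda W^* .
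\]
As $\|\xi-\xi'\|_{\cL^1_G}\to0$, the right side tends to zero in probability, uniformly in $\P$. For the middle terms this is \eqref{e.L1} with $Y=W$ and $Y'=0$. For the other two we use $\E^\P\hat K_1^\P\le W_0$ and \eqref{e.weak}.

Now let $\xi\in\cL^1_G$. Since $|U^n-U^{\xi^n}|\le2^{-n}$, the quantity $\int_0^1G_1(|U^m_s-U^n_s|)ds$ tends to zero in probability as $m,n\to\infty$, uniformly in $\P$. We may choose the subsequence in subsection \ref{ss.proof} so that, in addition,
\[
\sum_n\int_0^1G_1(|U_s^{n+1}-U_s^n|)ds<\infty\qquad\text{q.s.}
\]
Then, q.s.\ and for a.e.\ $s$, $U^n_s\to U_s$ in $L^1(m)$ uniformly in $m\in\Theta_1$. In particular $\int_0^1G_1(|U_s|)ds<\infty$. By \eqref{e.tildeK}, $\tilde K^{n,\P}$ converges to
\[
\tilde K^\P:=K^\P-\int_0^\cdot\big[G_1(U_s)-m_s^\P(U_s)\big]ds ,
\]
in probability, uniformly in time and in $\P$. The convergence also holds in $\|\cdot\|_{\bS^1_\cP}$, because $\tilde K^{n,\P}\le K_1^{n,\P}$ and the latter variables are uniformly integrable. So $\tilde K^\P$ is regular and has an aggregator $\tilde K$. Since $0\le d\tilde K\le dK^\P$, it satisfies \eqref{e.min}, and $-\tilde K$ is a $G$-martingale. The stated formula is now \eqref{e.main} rearranged.\qed

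\section{Appendix}

\subsection{Approximation}

For $\xi\in\cL_{ip}$, with the functions $v_i$ of \eqref{e.v}, we set
\begin{equation}\label{e.Uxi}
U_t^\xi(z):=v_i(t,\bar X^i,X_{t-}+z)-v_i(t,\bar X^i,X_{t-}),\qquad t\in(t_{i-1},t_i].
\end{equation}

\begin{prop}\label{p.approx}
Let $\xi\in\cL_{ip}$ and $\e>0$. There are a c\`adl\`ag adapted process $Z$, a real cylindrical process $a$ and a $\cD$-valued cylindrical process $U$ such that
\[
|Z-\E^G_\cdot[\xi]|\le\e,\qquad|U-U^\xi|\le\e,\qquad a\ge G(U),
\]
and, for every $\P\in\cP$,
\[
Z_t=\E^G[\xi]+I_t^\P(U)-\int_0^t\big[a_s-\theta_s^\P(U_s)\big]ds,\qquad\P\text{-a.s.}
\]
\end{prop}

\begin{proof}
Apply \eqref{e.dpp} to the random variable which appears in \eqref{e.v}. For $\theta\in\Theta$ and $t<t+r\le t_i$, it gives
\begin{equation}\label{e.super}
v_i(t,\bar x,x)\ge\E^{\P_\theta}\big[v_i(t+r,\bar x,x+X_r)\big].
\end{equation}
This inequality is linear in $v_i$. It is preserved by translations in $(\bar x,x)$ and by backward translations in time. Let $w_i\in C_b^\infty$ be a mollification of $v_i$ in all variables which uses only earlier times. Then $w_i$ satisfies \eqref{e.super}. Since $v_i$ is uniformly continuous, we can arrange that $|w_i-v_i|\le\e/(2n)$. Letting $r\downarrow0$ and taking the supremum over $\theta$, we obtain
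\[
-\partial_tw_i(t,\bar x,x)\ge G\big(w_i(t,\bar x,x+\cdot)\big),\qquad t\le t_i .
\]
On $(t_{i-1},t_i]$, set $a_t:=-\partial_tw_i(t,\bar X^i,X_{t-})$, and define $U$ by \eqref{e.Uxi} with $w_i$ in place of $v_i$. Let $Z$ start at $\E^G[\xi]$ and have the increments of $w_i(t,\bar X^i,X_t)$ on $[t_{i-1},t_i]$. Each of the $n$ intervals contributes at most $\e/n$ to $|Z-\E^G_\cdot[\xi]|$. The formula for $Z$ is \eqref{e.ito}.
\end{proof}

\subsection{Examples}\label{ss.examples}

\begin{eg}[No jumps]
If $\nu=0$ on $\Theta$, then (i) says that $c=c'$ and $b-b'\in c\,\R^d$ force $b=b'$. This holds for $\Theta=\{0\}\times\Gamma\times\{0\}$, for every compact convex set $\Gamma$ of non-negative matrices. For $\Gamma=[\underline a,\overline a]$ and $p=2$, Theorems \ref{t.main} and \ref{t.iff} give \cite[Theorem 5.1]{STZ}. The measures used there form a weakly dense subset of $\cP$, so the norms agree on $\cL_{ip}$.
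\end{eg}

\begin{eg}[Uncertain scale and skewness]
Fix $\alpha\in(0,2)$. In polar coordinates, let $\nu(dr,du)=r^{-1-\alpha}dr\,\sigma(du)$. Let $(c,\sigma)$ range over a compact convex set of pairs of a non-negative matrix and a finite measure on the sphere, and let $b$ be a continuous affine function of $(c,\sigma)$. The integral in \eqref{e.sato} is the squared Hellinger distance between $\sigma$ and $\sigma'$, multiplied by $\int_0^\infty r^{-1-\alpha}dr=\infty$. So (i) holds.
\end{eg}

\begin{eg}[Uncertain index]
Let $0<\underline\alpha<\overline\alpha<2$ and
\[
G(f)=\sup_{\alpha\in[\underline\alpha,\overline\alpha]}\big[-(-\Delta)^{\alpha/2}f\big](0).
\]
We claim that \emph{the conditions of Theorem \ref{t.iff} hold if and only if $\overline\alpha\le2\underline\alpha$.} The same ratio governs the identification of successive Blumenthal--Getoor indices \cite{AJ}.

Here $\Theta$ consists of the triplets $(0,0,\nu_\pi)$ with $\nu_\pi(dz)=\int\kappa_\alpha|z|^{-d-\alpha}\pi(d\alpha)\,dz$. The measure $\pi$ is a probability on $[\underline\alpha,\overline\alpha]$, and $\kappa_\alpha>0$ is the normalizing constant. Put $L_\pi(s):=\int\kappa_\alpha e^{\alpha s}\pi(d\alpha)$ and substitute $|z|=e^{-s}$. By symmetry, the drift condition in \eqref{e.sato} is automatic. So $\pi$ and $\pi'$ give equivalent laws if and only if
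\begin{equation}\label{e.hell}
\int_0^\infty\frac{(L_\pi-L_{\pi'})^2}{L_\pi+L_{\pi'}}\,ds<\infty .
\end{equation}
If $\overline\alpha>2\underline\alpha$, choose $\beta\in(\underline\alpha,\overline\alpha/2)$, and take $\pi=\frac12(\delta_{\overline\alpha}+\delta_{\underline\alpha})$ and $\pi'=\frac12(\delta_{\overline\alpha}+\delta_\beta)$. The integrand is $O(e^{(2\beta-\overline\alpha)s})$, so (i) fails.

Now let $\overline\alpha\le2\underline\alpha$ and assume \eqref{e.hell}. Then $(L_\pi-L_{\pi'})e^{-\overline\alpha s/2}$ is square integrable on $(0,\infty)$. So the Laplace transform of $L_\pi-L_{\pi'}$ is analytic on $\{\mathrm{Re}\,w>\overline\alpha/2\}$. For $\mathrm{Re}\,w>\overline\alpha$ it equals
\[
\int\frac{\kappa_\alpha}{w-\alpha}\,(\pi-\pi')(d\alpha).
\]
By the identity theorem and the Stieltjes inversion formula, $\pi=\pi'$ on $(\overline\alpha/2,\infty)$. This interval contains $(\underline\alpha,\overline\alpha]$, and both measures have mass one. Hence $\pi=\pi'$, and (i) holds.

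The stable laws with different indices are always mutually singular. This example thus shows that (i) has to be checked on all of $\Theta$, and not only on its extreme points.
\end{eg}

\begin{eg}[Continuity of $K$]
Theorem \ref{t.iff} concerns a continuous $K$, as in \cite{STZ}. It does not classify decompositions in which $K$ jumps. Let $d=1$, and let $\Theta$ consist of the compound Poisson triplets $q\delta_1+(1-q)\delta_{-1}$, $q\in[0,1]$. Then (i) fails. However, the number of jumps $J$ is a standard Poisson process under every $\P\in\cP$. For $\xi\in\cL_{ip}$, set $\overline U:=U^\xi(1)\vee U^\xi(-1)$. Then
\[
d\E^G_t[\xi]=\overline U_t\,(dJ_t-dt)-\big[\overline U_t-U^\xi_t(\Delta X_t)\big]dJ_t .
\]
This is a symmetric $G$-martingale minus a non-decreasing pure jump process.
\end{eg}

\end{document}
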